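# Finite-pool queues and the scaling limits of critical random digraphs with heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the scaling limit of the strongly connected components of critical random digraphs without moment assumptions, both for given degrees and for rank-one weights. The limit is a line-breaking construction driven by the heavy-traffic limit of a finite-pool queue, stopped at its last zero. The known $n^{1/3}$ class is the case of Brownian motion with parabolic drift. Power laws give new critical exponents and new limits.

## 1. Introduction

Bet, van der Hofstad and van Leeuwaarden [1] showed that the critical $\Delta_{(i)}/G/1$ queue converges to reflected Brownian motion with parabolic drift. They observed that the queue explores an inhomogeneous random *directed* graph of a kind not studied before, and asked what happens for power-law service times. The queue length was later treated for heavy tails [2] and for service-dependent arrival rates [3]. These results describe a spanning forest of the digraph. The phase transition of a digraph, however, concerns its strongly connected components ("components" below).

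**Previous results.**

- For the binomial digraph $\vec G(n,p)$, Łuczak and Seierstad [4] located the critical window. Goldschmidt and Stephenson [5] proved that the components, scaled by $n^{-1/3}$, converge in an $\ell^1$ sense to loops and 3-regular metric digraphs. See [6] for enumerative results.
- Donderwinkel and Xie [7] proved convergence at the same scale for i.i.d. degrees $(D^-,D^+)$, at the critical point and in the product topology. They assume finite third moments and $E[(D^-)^3D^++D^-(D^+)^3]<\infty$, and leave weaker moment conditions as an open problem.
- Xie [8] also studies inhomogeneous digraphs in connection with this class. Coulson [9] treats barely subcritical degree sequences.

For undirected graphs the heavy-tailed theory is well developed [10, 11, 12]. For critical heavy-tailed digraphs I know of no earlier theorem, even on the order of the largest component.

**What is new.** Theorems 1 and 2 give $\ell^1$ convergence throughout the critical window for general degrees or weights. They assume only a compactness condition and a non-degeneracy condition. They have three consequences.

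1. For power laws with size-biased tail indices $\alpha_\pm\in(1,2]$, the largest component has order $n^\theta$, where
$$\frac1\theta=1+\frac1{\alpha_+-1}+\frac1{\alpha_--1}.\tag{1}$$
2. The digraphs of the queues in [1, 2, 3] have three critical regimes, and we obtain the limit in each.
3. The theorem of [7] holds in $\ell^1$ and without its fourth-order conditions. Its three-parameter family of limits is a single law up to scale.

**Method.** Repeatedly deleting sinks is exactly a finite-pool queue run backwards to its last zero. What survives is close to a random mapping, and we explore it by a birthday argument. The random labels come from the $k$-core argument of Janson and Luczak [13]. Line-breaking at repeated samples follows Camarri and Pitman [14]. Lemma 9 is a directed form of Janson's path counting [15].

## 2. Results

### Topology

Give each arc of a digraph $G$ length $1/h$. In each component containing a cycle, suppress the vertices whose in- and out-degree within the component both equal one. The result is either a *loop* or is called *complex*.

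Let $\mathcal C(G)/h$ list these metric digraphs by decreasing total length, padded with loops of length zero. As in [5], the distance between two metric digraphs is the minimum over isomorphisms of the largest difference in edge length. It is infinite if there is no isomorphism. The distance between two lists is the sum of the coordinate distances.

### Hypotheses

In the directed configuration model, vertex $i$ has $d_i^-$ in-stubs and $d_i^+$ out-stubs. There are $m$ stubs of each kind, matched uniformly. Everything depends on an index $n\to\infty$.

Take scales $u,v\to\infty$ with $h=m/(uv)\to\infty$, and put
$$x_i=d_i^-/v,\qquad y_i=d_i^+/u,\qquad x_i'=x_i-1/v,\qquad y_i'=y_i-1/u,$$
$$\mu_n^-=\sum_i x_iy_i(x_i'\wedge1)\,\delta_{(x_i,y_i)},\qquad \mu_n^+=\sum_i x_iy_i(y_i'\wedge1)\,\delta_{(x_i,y_i)}.$$

**(H1)** $\lambda_n:=\sum_i x_i'y_i=h\big(m^{-1}\sum_i d_i^-d_i^+-1\big)\to\lambda\in\mathbb R$.

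**(H2)** The measures $\mu_n^\pm$ converge weakly to finite measures $\mu^\pm$ on $[0,\infty)^2$.

The limits necessarily have the form
$$\mu^-=\sigma_-^2\delta_{(0,0)}+x(x\wedge1)\pi_-(dx)\,\delta_0(dy)+\sum_j a_jb_j(a_j\wedge1)\,\delta_{(a_j,b_j)},$$
$$\mu^+=\sigma_+^2\delta_{(0,0)}+\delta_0(dx)\,y(y\wedge1)\pi_+(dy)+\sum_j a_jb_j(b_j\wedge1)\,\delta_{(a_j,b_j)},$$
with measures $\pi_\pm$ on $(0,\infty)$ and *hubs* $(a_j,b_j)\in(0,\infty)^2$. Indeed, for $\eta\in(0,1)$ only boundedly many vertices have $x_i,y_i>\eta$. Moreover $\mu_n^-\le2\eta\mu_n^+$ on $\{x<\eta^2,\ y>\eta\}$ for large $n$, and symmetrically.

**(H3)** For each sign, either $\sigma_\pm>0$ or $\int t\,\pi_\pm(dt)+\sum_ja_jb_j=\infty$.

Write $\mathbf p=(\lambda,\sigma_\pm,\pi_\pm,(a_j,b_j)_j)$.

### The limit

Take independently a Brownian motion $W$, a Poisson process $\Pi$ of points $(t,z)$ with intensity $dt\,\pi_-(dz)$, and Poisson processes $P_j$ of rates $b_j$. Let $J(s)$ be the compensated sum of $z$ over the points of $\Pi$ with $t\le s$. Define
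$$\psi(s)=\tfrac12\sigma_+^2s^2+\int(e^{-sy}-1+sy)\,\pi_+(dy),\qquad r_k(s)=\frac{s^k|\psi^{(k)}(s)|}{k!}\quad(k\ge2),$$
$$Y(s)=\lambda s+\sigma_-W(s)+J(s)+\sum_ja_j(P_j(s)-b_js),$$
$$D(s)=\psi(s)+\sum_ja_j(P_j(s)-1)^+,$$
$$X=Y-D,\qquad\gamma=\sup\{s:X(s)>0\}.$$
Here $Y$ is a Lévy process with mean $\lambda s$, and $X$ depends on each $P_j$ only through its first point. We show below that $0<\gamma<\infty$.

The *marks* are the pairs $(z,1)$ for $(t,z)\in\Pi$ with $t<\gamma$, together with the pairs $(a_j,P_j(\gamma))$ with $P_j(\gamma)\ge1$.

Given all this, sample independently three kinds of vertices. Each vertex has an out-degree and a set of visit times in $(0,\infty)$.

- **(V1)** For each mark $(z,k)$, one vertex of out-degree $k$, visited at the points of a Poisson process of rate $z/\gamma$.
- **(V2)** For each $k\ge2$, vertices of out-degree $k$, each visited once. Their times form a Poisson process of rate $r_k(\gamma)/\gamma$.
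- **(V3)** Vertices of out-degree one, each visited twice. Their pairs of times $s<t$ form a Poisson process of intensity $\sigma_-^2\gamma^{-1}\,ds\,dt$.

Place each vertex on the half-line at its first visit. Call its later visits *repeats*. A vertex of out-degree $k$ acquires $k-1$ *spare exits* at its first visit.

Orient the half-line to the right and cut it at the repeats. At each repeat in turn:

1. Glue the end of the finished segment to the repeated vertex.
2. Glue the start of the next segment to the most recently discovered vertex with an unused spare exit, using up that exit. If there is none, leave the start free and call this a *closing time*.

Let $\mathcal C(\mathbf p)$ be the ranked list of components of the resulting metric digraph.

### Main theorems

**Theorem 1.** *Let $G_n$ be the directed configuration model under (H1)–(H3). Then*
$$\mathcal C(G_n)/h\Rightarrow\mathcal C(\mathbf p).$$
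*Jointly, the number of arcs whose head can reach a cycle, divided by $hv$, converges to $\gamma$. Almost surely, $\mathcal C(\mathbf p)$ has positive finite total length and finitely many complex components.*

*The components of the uniform simple digraph with the same degrees have the same limit if, with $d_i=d_i^-+d_i^+$,*
$$\lim_{R\to\infty}\limsup_n\frac1m\sum_id_i^2\,1\{d_i>R\}=0.\tag{2}$$

**Theorem 2.** *Let $x_i,y_i\ge0$ be real weights and let $h\to\infty$. Let $G_n$ contain each arc $i\to j$, $i\ne j$, independently with probability $1-e^{-y_ix_j/h}$. Suppose that $\sum_ix_iy_i-h\to\lambda$, and that (H2) and (H3) hold with $x_i,y_i$ in place of $x_i',y_i'$. Then $\mathcal C(G_n)/h\Rightarrow\mathcal C(\mathbf p)$.*

### Power laws

Let $(A_i,B_i)_{i\le n}$ be i.i.d. copies of a nonnegative pair $(A,B)$ with $\rho=E[AB]\in(0,\infty)$. Assume one of the following.

- $E[AB^2]<\infty$. Then put $\alpha_+=2$, $\sigma_+^2=E[AB^2]$ and $\pi_+=0$.
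- $E[A;B>t]\sim c_+t^{-\alpha_+}$ with $c_+>0$ and $1<\alpha_+<2$. Then put $\sigma_+=0$ and $\pi_+(y,\infty)=c_+y^{-\alpha_+}$.

Assume the same alternative with $A$ and $B$ exchanged, which defines $\alpha_-,\sigma_-,\pi_-$. Take no hubs. Define $\theta$ by (1), put $q=1/(1-\theta)\in(1,3/2]$, and assume
$$E[(AB)^q]<\infty.\tag{3}$$
Condition (3) is automatic if $\alpha_\pm=2$, by Cauchy–Schwarz. It is also automatic if $A$ and $B$ are independent, since $q<\alpha_\pm$.

**Corollary 3.** *We have $n^{-\theta}\mathcal C(G_n)\Rightarrow\rho\,\mathcal C(\mathbf p)$ in both of the following models.*

*(a) Arcs $i\to j$ are independent given the weights, with probabilities $1-\exp\big(-(1+\beta n^{-\theta})B_iA_j/(n\rho)\big)$, where $\beta\in\mathbb R$. Here $\lambda=\rho\beta$.*

*(b) $G_n$ is the configuration model with in- and out-degrees $(A_i,B_i)$, conditioned on $\sum A_i=\sum B_i$, along those $n$ for which this is possible. Assume that $EA=EB=\rho$, that $EB^q<\infty$, and that $A-B$ is in the domain of attraction of a stable law of index in $(1,2]$. Here $\lambda=0$. If $\alpha_+=2$, replace $\sigma_+^2$ by $E[AB(B-1)]$, assumed positive, and likewise for the other sign. If $E[A^2+B^2]<\infty$, the result also holds for the uniform simple digraph.*

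Now consider a finite-pool queue with service times $S_i$ and arrival rates proportional to $S_i^\kappa$, where $0\le\kappa\le1$ [3]. The case $\kappa=0$ is the queue of [1, 2]. Up to reversing all arcs, its digraph is model (a) with $B=S$ and $A=S^\kappa$.

**Corollary 4.** *Let $P(S>t)=t^{-\tau}$ for $t\ge1$. For every $\beta$, the list $n^{-\theta}\mathcal C(G_n)$ has an almost surely nonzero limit in distribution, with $\theta$ and $X$ as follows.*

| Range | $\theta$ | Process $X$, up to linear drift |
|---|---|---|
| $\tau>2+\kappa$ | $1/3$ | Brownian motion minus $cs^2$ |
| $1+2\kappa<\tau<2+\kappa$ | $\dfrac{\tau-\kappa-1}{2\tau-2\kappa-1}$ | Brownian motion minus $cs^{\tau-\kappa}$ |
| $1+\kappa<\tau<1+2\kappa$ | $\dfrac{\tau-\kappa-1}{\tau}$ | hubs $(\Gamma_j^{-\kappa/\tau},\Gamma_j^{-1/\tau})$ only |

*Here $(\Gamma_j)$ are the points of a unit-rate Poisson process. In the last row $\lambda$ is also random.*

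**The Brownian class.** Take $x_i=y_i=n^{-1/3}$ and $h=n^{1/3}-\lambda$ in Theorem 2. This gives a new construction of the limit $\mathcal C_{GS}(\lambda)$ of [5] from $X(s)=W(s)+\lambda s-s^2/2$, which is the process of [1].

Whenever $\pi_\pm=0$ and there are no hubs, multiplying $u$ and $v$ by constants reduces to $\sigma_\pm=1$. The limit is then $\omega^{-1}\mathcal C_{GS}(\lambda/\omega)$ with $\omega=(\sigma_+\sigma_-)^{2/3}$. This covers all the limits in [7].

**The other classes have different shapes.** If $\pi_+\ne0$, every $r_k(\gamma)$ is positive. With positive probability the first segment contains a vertex of out-degree $k$, and the next $k$ repeats return to earlier points of that segment. So components contain vertices of every out-degree with positive probability. Similarly, a hub can be the centre of a bouquet of loops. Neither happens in the 3-regular Brownian class.

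## 3. Deleting sinks is a finite-pool queue

Give the out-stubs independent uniform labels in $[0,u]$. Let $N_i(s)$ count the labels of vertex $i$ that are at most $s$. Define
$$X_n(s)=\sum_ix_i1\{N_i(s)\ge1\}-\frac1v\sum_iN_i(s).$$
This is the net input of a finite-pool queue. Customer $i$ arrives once, at its first label, with work $x_i$, and each label provides $1/v$ units of service. We have $X_n=Y_n-D_n$, where
$$Y_n(s)=\lambda_ns+\sum_ix_i'(N_i(s)-y_is),\qquad D_n(s)=\sum_ix_i(N_i(s)-1)^+.$$
Put
$$\gamma_n=\sup\{s\le u:X_n(s)\ge0\},\qquad k_i=N_i(\gamma_n-),\qquad M=\sum_ik_i.$$

**Lemma 5.** *The labels and $G_n$ can be coupled so that the vertices that can reach a cycle are exactly those with $k_i\ge1$. Given the labels, these vertices induce a configuration model $R_n$ with degrees $(d_i^-,k_i)$.*

*Proof.* Call a vertex dead if it has no unpaired out-stub. While some dead vertex has an unpaired in-stub, choose such a stub by a fixed rule. Pair it with the unpaired out-stub of largest label, which is a uniform choice given the earlier pairings. When this stops, complete the matching by a fresh uniform bijection. The result is a uniform matching.

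Suppose exactly the labels above $s$ have been used. Then $\sum_iN_i(s)$ in-stubs are unpaired, and these include all in-stubs of living vertices. So dead vertices hold $-vX_n(s)$ unpaired in-stubs. The procedure therefore stops with $k_i$ unpaired out-stubs at each vertex $i$.

A dead vertex points only to vertices that died earlier, so it cannot reach a cycle. Every living vertex points to a living vertex, so it can. ∎

In particular $\mathcal C(G_n)=\mathcal C(R_n)$, and $M$ is the number of arcs whose head can reach a cycle.

## 4. The queue in heavy traffic

Call $\delta\in(0,1)$ *admissible* if $\mu^\pm\{x=\delta\}=0$. Choose admissible $\varepsilon_n\to0$ so slowly that $\varepsilon_nv\to\infty$ and the restriction of $\mu_n^\pm$ to $\{x\le\varepsilon_n\}$ converges weakly to the restriction of $\mu^\pm$ to $\{x=0\}$.

Given an admissible $\delta$, call vertex $i$ *light* if $x_i\le\varepsilon_n$, *heavy* if $x_i>\delta$, and *medium* otherwise. For large $n$, non-light vertices have $x_i'\ge x_i/2$. Also
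$$\lim_{\delta\to0}\limsup_n\mu_n^\pm(\text{medium})=0.\tag{4}$$

**Lemma 6.** *Fix $K<\infty$.*

*(i) In probability, uniformly for $s\le K$, and for each $k\ge2$,*
$$\sum_{\rm light}x_i(N_i(s)-1)^+\to\psi(s),\qquad\sum_{\rm light}x_i1\{N_i(s)=k\}\to r_k(s),$$
$$\sum_{\rm light}x_ix_i'1\{N_i(s)\ge1\}\to\sigma_-^2s.$$

*(ii)* $\displaystyle\lim_{\delta\to0}\limsup_nE\sum_{\rm medium}\big[x_i^21\{N_i(K)\ge1\}+x_i(N_i(K)-1)^+\big]=0.$

*(iii) $X_n\Rightarrow X$ in the Skorokhod topology. Jointly, the finite family of pairs $(x_i,\text{labels of }i\text{ in }[0,K])$, over heavy $i$ with $N_i(K)\ge1$, converges. Its limit consists of the pairs $(z,\{t\})$ from $\Pi$ with $z>\delta$ and $t\le K$, and the pairs $(a_j,\text{points of }P_j\text{ in }[0,K])$ with $a_j>\delta$ and $P_j(K)\ge1$.*

*Proof.* Since $(N-1)^+\le\min(N,N(N-1))$ and $N_i(s)\sim\mathrm{Bin}(d_i^+,s/u)$,
$$E(N_i(K)-1)^+\le C_K\,y_i(y_i'\wedge1).\tag{5}$$
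Together with (4) and $P(N_i(K)\ge1)\le Ky_i$, this gives (ii).

*(i).* Let $f(N)$ be $(N-1)^+$ or $1\{N\ge k\}$ with $k\ge2$. For $d_i^+\ge2$, consider the ratio $Ef(N_i(s))/(y_i(y_i'\wedge1))$, which is bounded by (5). It tends to $f(2)s^2/2$ if $y_i\to0$. It tends to $Ef(\mathrm{Poi}(sy))/(y(y\wedge1))$ if $y_i\to y>0$. By weak convergence,
$$E\sum_{\rm light}x_if(N_i(s))\to\tfrac12\sigma_+^2f(2)s^2+\int Ef(\mathrm{Poi}(sy))\,\pi_+(dy).$$
The terms with $y_i\le R$ have total variance at most $\varepsilon_nK^2\sum_{y_i\le R}x_iy_iy_i'$, which tends to zero. The other terms have uniformly small total mean for large $R$, by tightness of $\mu_n^+$.

So the sums converge in probability. They are monotone in $s$ with continuous limits, so the convergence is uniform. This gives the first limit, and taking differences gives the second.

Next, $\sum_{\rm light}x_ix_i'N_i(s)$ has mean tending to $\sigma_-^2s$ and variance $O(\varepsilon_n^2)$. Replacing $N_i(s)$ by $1\{N_i(s)\ge1\}$ changes it by at most $\varepsilon_n\sum_{\rm light}x_i(N_i(s)-1)^+$. This gives the third limit.

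*(iii).* The light, medium and heavy vertices are independent, and we treat them in turn.

We have $0\le\sum_{\text{non-light}}x_i'y_i\le C/\varepsilon_n$. By (H1),
$$\sum_{\rm light}x_i'^2y_i=\sum_{\rm light}x_ix_i'y_i-\frac1v\sum_{\rm light}x_i'y_i\to\sigma_-^2.\tag{6}$$
Each process $(N_i(s)-y_is)/(1-s/u)$ is a martingale. Their sum over light vertices with coefficients $x_i'$ has jumps $O(\varepsilon_n)$. Its quadratic variation has mean tending to $\sigma_-^2s$ by (6), and variance $O(\varepsilon_n^2)$. By the martingale functional central limit theorem, the light part of $Y_n(s)-\lambda_ns$ converges to $\sigma_-W$. The light part of $D_n$ converges to $\psi$ by (i).

By Doob's inequality, the supremum on $[0,K]$ of the medium part of $Y_n(s)-\lambda_ns$ has second moment at most $C_K\mu_n^-(\text{medium})$. The medium part of $D_n$ is controlled by (ii). The same estimates apply in the limit to the jumps of size at most $\delta$.

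Finally, (H2) implies that $\sum_{\rm heavy}y_i\delta_{(x_i,y_i)}$ converges weakly, together with its first moment in $x$. The limit is $\pi_-\otimes\delta_0+\sum_jb_j\delta_{(a_j,b_j)}$ restricted to $x>\delta$. Replace the heavy $N_i$ on $[0,K]$ by independent Poisson processes of rates $y_i$. This costs $O(\sum_{\rm heavy}y_i/u)=o(1)$ in total variation.

The labels, marked by $(x_i,y_i)$, then form a Poisson process whose intensity converges. For $\eta>0$ different from every $b_j$, the heavy vertices with $y_i>\eta$ converge individually to hubs. The probability that any other heavy vertex has two labels in $[0,K]$ is $O(\eta)$. Letting $\eta\to0$ gives convergence of the heavy family, and hence of the heavy part of $X_n$. Letting $\delta\to0$ and using (4) proves (iii). ∎

We use three classical facts.

- **(F1)** A Lévy process of unbounded variation satisfies $\limsup_{s\downarrow0}Y(s)/s=\infty$ almost surely [16, Theorem 47.1].
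- **(F2)** A Lévy process with a Gaussian part or an infinite Lévy measure has atomless marginals [16, Theorem 27.4].
- **(F3)** Consider an almost surely convergent series of independent discrete variables whose largest atoms have masses $p_j$. If $\sum_j(1-p_j)=\infty$, the sum has an atomless law [17].

**Lemma 7.** *Almost surely $0<\gamma<\infty$, and $\gamma$ is not the time of a point of $\Pi$ or of any $P_j$. Jointly with Lemma 6, $\gamma_n\Rightarrow\gamma$.*

*Proof. Tightness.* Given $N_i(s)=k$ and all labels above $s$, the variable $N_i(t)$ for $t<s$ is $\mathrm{Bin}(k,t/s)$. Its mean is $kt/s$, and $E(N_i(t)-1)^+\le(k-1)^+t/s$. So, as $s$ decreases, $Y_n(s)/s$ is a martingale and $D_n(s)/s$ is a supermartingale. Doob's inequality gives
$$P(\gamma_n>K)\le E\big(1+X_n(K)/K\big)^+.$$

We have $X_n(K)\le Y_n(K)$, and the variables $Y_n(K)$ are uniformly integrable. Indeed, for $R\ge2$ the centred terms with $x_i\le R$ have bounded total variance, by (6) and (H2). The rest have total $L^1$ norm at most $2K\mu_n^-\{x>R\}$. Therefore
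$$\limsup_nP(\gamma_n>K)\le E\big(1+X(K)/K\big)^+.$$
As $K\to\infty$, $Y(K)/K\to\lambda$ in $L^1$. Also $D(K)/K\to\infty$ almost surely, by (H3) for the sign $+$. So the right side tends to zero, and $(\gamma_n)$ is tight.

*Positivity.* By the same thinning argument and the convexity of $\psi$, $D(s)/s$ is a nonnegative supermartingale as $s\downarrow0$. Its mean is at most $\psi(s)/s+\sum_ja_jb_j(sb_j\wedge1)$, which tends to zero. Hence $D(s)/s\to0$ almost surely. By (H3) for the sign $-$, $Y$ has unbounded variation. Now (F1) gives $\gamma>0$.

*No touching.* We claim that $\sup_{[s,t]}X$ has an atomless law for $0<s<t$.

If $\sigma_->0$ or $\pi_-$ is infinite, condition on the $P_j$ and on the increments of $\sigma_-W+J$ after time $s$. Then apply (F2).

Otherwise $\sum_ja_jb_j=\infty$. The terms with $a_j\vee b_j>1$ have finite sum, so $\sum_{b_j\le1}b_j=\infty$. Condition on $\Pi$, on the set of $j$ for which the first point of $P_j$ lies in $(s,t]$, and on the positions of those points. This determines $X(\cdot)-X(s)$ on $[s,t]$.

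Then $X(s)$ is a constant plus a convergent series of independent two-valued terms, indexed by the remaining $j$. When $b_j\le1$, each of the two values has probability at least $cb_j$. The sum of these $b_j$ over the remaining indices is almost surely infinite. So (F3) proves the claim.

*Convergence.* By Skorokhod representation, assume that the convergence in Lemma 6 is almost sure. If $X(s)>0$, then $X$ is positive at continuity points just after $s$. Hence $\liminf\gamma_n\ge\gamma$, and tightness gives $\gamma<\infty$.

For rationals $\gamma<s<t$, the claim gives $\sup_{[s,t]}X<0$. So $X_n<0$ on $[s,t]$ for large $n$. With tightness, $\gamma_n\to\gamma$ in probability.

Since $X(\gamma-)\ge0\ge X(\gamma)$ and all jumps are positive, $X$ does not jump at $\gamma$. So $\gamma$ is not the time of a point of $\Pi$ or of the first point of any $P_j$. Given $W$, $\Pi$ and these first points, the later points of each $P_j$ are Poisson, so they also avoid $\gamma$. ∎

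Put $g(z,k)=z^2+z(k-1)$.

**Proposition 8.** *With all sums taken over vertices of $R_n$, the following hold jointly in distribution.*

*(a) $M/(hv)\to\gamma$.*

*(b) For each $k\ge2$,*
$$\sum_{\rm light}x_ix_i'\to\sigma_-^2\gamma,\qquad\sum_{\rm light}x_i1\{k_i=k\}\to r_k(\gamma),\qquad\sum_{\rm light}x_i(k_i-1)\to\psi(\gamma).$$

*(c) Weakly, as finite measures on $(0,\infty)\times\mathbb N$,*
$$\sum_{\text{non-light}}g(x_i,k_i)\,\delta_{(x_i,k_i)}\to\sum_{\rm marks}g(z,k)\,\delta_{(z,k)}.$$

*Moreover, almost surely,*

*(d) $\sigma_->0$ or $\sum_{\rm marks}z=\infty$.*

*Proof.* The sum $\sum_iN_i(s)$ is binomial with mean $shv$. So its ratio to $hv$ tends to $s$ in probability, locally uniformly.

Evaluate this limit and those of Lemma 6 at $\gamma_n-$, using Lemma 7. This gives (a), (b), and the part of (c) with $x>\delta$. Lemma 6(ii) and tightness of $\gamma_n$ allow $\delta\to0$.

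If $\sigma_-=0$, the jumps of $Y$ on every interval $[0,s]$ have infinite sum, while $D(s)$ is finite. This gives (d). ∎

## 5. Exploring what survives

**Lemma 9.** *In a configuration model with $M'$ arcs, let $w_i$ be the product of the two degrees of $i$. Let $U$ be a set of vertices with $\Sigma:=\sum_{i\in U}w_i<M'$. For $i\in U$, the expected number of cycles inside $U$ through $i$ is at most $w_i/(M'-\Sigma)$.*

*Proof.* Assume $w_i\ge1$, and write $(\cdot)_r$ for the falling factorial. To specify a cycle of length $r$ through $i$, choose an in-stub and an out-stub at each of $r$ distinct vertices in order, starting at $i$. There are at most $w_i(\Sigma-1)_{r-1}$ choices, each present with probability $1/(M')_r$. So the expected number is at most $(w_i/M')(\Sigma/M')^{r-1}$. Sum over $r\ge1$. ∎

**Proposition 10.** *Let $R_n$ have deterministic degrees $(d_i^-,k_i)$ with $k_i\ge1$. Suppose that (a)–(d) hold with a deterministic $\gamma\in(0,\infty)$ and deterministic marks. Then $\mathcal C(R_n)/h$ converges in distribution to the component list of the line-breaking construction. That list has positive finite total length and finitely many complex components.*

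*Proof.* By (b) and (c), there is a constant $\Lambda$ with $\sum_ix_i(k_i-1)\le\Lambda$ for all $n$.

**Step 1: the limit closes infinitely often.** Since $\sum_{\rm marks}z^2<\infty$, the number of repeats by time $t$ is finite. By (d), its ratio to $t$ tends to infinity almost surely.

The number of spare exits created by time $t$ has mean at most
$$\frac t\gamma\Big(\sum_k(k-1)r_k(\gamma)+\sum_{\rm marks}z(k-1)\Big)\le\frac{t\Lambda}\gamma.$$
By Fatou's lemma, its ratio to $t$ almost surely does not tend to infinity. Every repeat that is not a closing time uses up a spare exit. Hence the closing times are unbounded.

Let $\zeta_L$ be the first closing time after $L$. The digraph built by then is finite, and every point of it has an exit within it. So it contains a cycle. No later segment leaves it, so its components are components of the whole construction.

**Step 2: the discrete exploration.** Give each in-stub of $R_n$ an independent Poisson clock of rate $h/M$. Keep a stack of out-stubs, initially empty. Ignore rings of paired in-stubs. When an unpaired in-stub of vertex $i$ rings:

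1. If the stack is nonempty, pop its top out-stub and pair it with this in-stub.
2. If $i$ is unvisited, declare it visited and push its $k_i$ out-stubs.

Each pairing uses a uniform unpaired in-stub. So at any stopping time we may complete $R_n$ by a uniform matching of the remaining stubs.

Call the first ring of an in-stub a *hit* of its vertex. All hits of a vertex after its first are *repeats*. Different vertices are hit independently. By (a), $h/M\to0$. So the number of hits by time $t$, divided by $h$, tends to $t$ in probability, locally uniformly.

Fix $T$. Call a vertex *special* if by time $T$ it is hit at least twice, or if it is hit and has $k_i\ge2$. We claim that the family of out-degrees and hit times of special vertices converges in distribution to the corresponding finite family from (V1)–(V3).

Fix $\delta>0$ different from the size of every mark.

- By (c), the vertices with $x_i>\delta$ converge individually to marks $(z,k)$. Since $d_i^-h/M\to z/\gamma$, their hits converge to those of (V1).
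- The expected number of special vertices with $\varepsilon_n<x_i\le\delta$ is at most $C_T\sum g(x_i,k_i)$, summed over that range. By (c) this is uniformly small as $\delta\to0$. The same holds in the limit.
- A light vertex is hit exactly once with probability $(1+o(1))x_iT/\gamma$, and exactly twice with probability $(1+o(1))x_ix_i'T^2/(2\gamma^2)$. The errors are uniform, and the hit times are asymptotically independent and uniform on $[0,T]$.

The expected number of light vertices that are hit at least three times, or at least twice with $k_i\ge2$, is $O(\varepsilon_n)$. Also $\sum_ix_i1\{k_i>k\}\le\Lambda/k$. By (b) and the Poisson limit theorem for independent rare events, the light special vertices converge to (V2) and (V3). This proves the claim.

An in-stub that rings while the stack is empty stays unpaired and could ring again. Until that first happens, the number of such stubs is at most one plus twice the number of repeats, which is tight. Each rings again before $T$ with conditional probability at most $Th/M\to0$. So we may ignore this event. The limiting hit times are distinct, so we may also assume that a non-special hit separates any two hits of special vertices.

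The exploration is then exactly the line-breaking construction, with length measured by the number of hits. Consecutive hits form a directed path until a repeat ends it at a visited vertex. The next path starts from the top of the stack, or starts afresh if the stack is empty.

Let $\zeta_L^n$ be the first time after $L$ at which the stack becomes empty. The shape of the construction depends only on the order of the special hits, and its edge lengths are sums of gaps between them. Letting $T$ grow and using Step 1, we see that $\zeta_L^n$, the number of repeats before it, and the rescaled components built by then all converge jointly.

In the limit, distinct components use disjoint sets of gaps. Given the combinatorial type, the visit times have a joint density. So there are no ties in total length, and the ranked lists converge too.

**Step 3: the rest is negligible.** At time $\zeta_L^n$, no arc leaves the visited set. Every other component therefore lies in the unvisited set $U$.

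Let $F$ be the number of unpaired in-stubs at visited vertices. In the notation of Lemma 9,
$$M'=F+\sum_Ud_i^-,\qquad\Sigma=\sum_Ud_i^-k_i\le\sum_Ud_i^-+v\Lambda.$$
So $M'-\Sigma\ge F-v\Lambda$.

Every arc of a component lies on a cycle. Every complex component contains a vertex with $k_i\ge2$, and $\sum_{k_i\ge2}d_i^-k_i\le2v\Lambda$. On the event $F/v>\Lambda$, Lemma 9 therefore gives, conditionally on the exploration,
$$E[\text{total rescaled length of the components in }U]\le\frac{M/(hv)}{F/v-\Lambda},$$
$$P(U\text{ contains a complex component})\le\frac{2\Lambda}{F/v-\Lambda}.$$

Every paired in-stub has rung, so
$$\frac Fv\ge\sum_{i\text{ hit by time }L}x_i'-\frac{\#\{\text{repeats by }\zeta_L^n\}}v.$$
The last term tends to zero in probability. By (b), the light part of the sum has mean tending to $\sigma_-^2L$ and variance $O(\varepsilon_n)$. A mark $(z,k)$ contributes $z$ with limiting probability $1-e^{-zL/\gamma}$. By (d), $F/v\to\infty$ in probability as first $n\to\infty$ and then $L\to\infty$.

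Thus, for each $\eta>0$,
$$\lim_{L\to\infty}\limsup_nP\big(\text{some component in }U\text{ is complex, or their total rescaled length exceeds }\eta\big)=0.\tag{7}$$
Apply Step 2 at $L$ and at $L'>L$, and let $L'\to\infty$. This shows that (7) also holds for the limiting components built after $\zeta_L$. So the limit has finite total length and finitely many complex components.

**Step 4: conclusion.** Fix $\epsilon>0$. By (7) for one large $L$, and by Step 2, there is an $\eta\in(0,\epsilon)$ such that, for large $n$, all complex components have length greater than $\eta$ with probability at least $1-\epsilon$. The same holds in the limit.

On this event, inserting loops of total length at most $\eta$ moves a ranked list by at most $\eta$. By (7), the lists of Step 2 therefore approximate the full lists in probability as $L\to\infty$. The usual approximation theorem [18, Theorem 3.2] completes the proof. ∎

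By Skorokhod representation, we may take the convergence in Proposition 8 to be almost sure. Condition on the labels and apply Lemma 5 and Proposition 10. This proves Theorem 1 for the configuration model.

## 6. Simple digraphs and rank-one digraphs

### End of the proof of Theorem 1

A specified vertex $i$ of bounded out-degree lies on a cycle with probability $o(1)$. Indeed, by Lemma 5 this probability is at most $P(\gamma_n>K)+Ky_i$ for every $K$.

A *defect* is a self-loop or a pair of parallel arcs between distinct vertices. Let $Z$ count defects, and let $Z_R$ count those whose vertices all have $d_i\le R$. By (2), $\sum_id_i^2=O(m)$, so
$$EZ\le\frac{\sum_id_i^2}m+\frac{(\sum_id_i^2)^2}{m(m-1)}=O(1).$$
The same count gives $\lim_R\limsup_nE(Z-Z_R)=0$.

Fix $R$ and $r$. A union of distinct overlapping defects has more arcs than vertices. So the $r$-tuples that are not vertex-disjoint contribute $O(1/m)$ to $E(Z_R)_r$. The disjoint tuples contribute $(EZ_R)^r+o(1)$.

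Condition on the presence of a given disjoint tuple. Deleting its arcs leaves a configuration model $G'$. Merging its vertices in $G'$ into one vertex gives another configuration model $G''$. Only boundedly many bounded degrees have changed, so both satisfy (H1)–(H3) with the same $\mathbf p$.

With high probability, the merged vertex lies on no cycle of $G''$. In that case $\mathcal C(G_n)$ is $\mathcal C(G')$ with at most $r$ self-loops added. So the conditional limit is again $\mathcal C(\mathbf p)$. This holds along every sequence of tuples, hence uniformly.

For bounded Lipschitz $f\ge0$ we obtain
$$E\big[f(\mathcal C(G_n)/h)\,(Z_R)_r\big]=Ef(\mathcal C(\mathbf p))\,(EZ_R)^r+o(1).$$
Bonferroni's inequalities now give
$$E\big[f(\mathcal C(G_n)/h);Z_R=0\big]=Ef(\mathcal C(\mathbf p))\,e^{-EZ_R}+o(1).$$
Let $R\to\infty$. It follows that $P(Z=0)$ is bounded below and that conditioning on $Z=0$ does not change the limit. Given $Z=0$, the digraph is uniform among simple digraphs with these degrees. ∎

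### Proof of Theorem 2

Put $u=\sum_ix_i/h$, $v=\sum_iy_i/h$ and $\ell=huv$. If $C$ bounds the mass of $\mu_n^-$, then for $\delta\le1$,
$$h+O(1)=\sum_ix_iy_i\le\delta hv+C/\delta.$$
Taking $\delta=4C/h$ gives $v\ge ch$ for some $c>0$. Likewise $u\ge ch$.

Let $H(k)$ be the multigraph with $k$ i.i.d. arcs, where the arc $i\to j$ has probability proportional to $y_ix_j$. Then $G_n$ is obtained from $H(\mathrm{Poi}(\ell))$ by deleting self-loops and merging parallel arcs.

Take independent $d_i^-\sim\mathrm{Poi}(vx_i)$ and $d_i^+\sim\mathrm{Poi}(uy_i)$. Their totals $m^\pm$ are independent $\mathrm{Poi}(\ell)$ variables. Balance the totals by adding vertices of degrees $(1,0)$ or $(0,1)$, which lie on no cycle. Given $m^\pm$, the resulting configuration model induces $H(m^-\wedge m^+)$ on the original vertices. We check that its degrees satisfy (H1) and (H2) in probability.

*(H1).* We have $m-\ell=O_P(\sqrt\ell)=o_P(uv)$. The variable $d_i^-d_i^+/(uv)$ has mean $x_iy_i$ and variance
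$$x_iy_i\Big(\frac{x_i}u+\frac{y_i}v+\frac1{uv}\Big).$$
These variances sum to $o(1)$ over $(x_i,y_i)\in[0,R]^2$. For $R\ge1$, the other terms have total mean at most the $(\mu_n^-+\mu_n^+)$-mass outside this square. That mass is uniformly small for large $R$. This gives (H1).

*(H2).* Let $f$ be bounded and Lipschitz. Let $T_i$ be the contribution of $i$ to the integral of $f$ against the degree version of $\mu_n^-$. Use the identity $E[N\phi(N)]=EN\cdot E\phi(N+1)$ for Poisson $N$. It gives
$$E|T_i|\le\|f\|_\infty\,x_iy_i(x_i\wedge1),$$
so we may again restrict to $[0,R]^2$. Uniformly on this square, it also gives
$$ET_i=x_i^2y_i\Big(\frac{f(x_i,y_i)}{x_i\vee1}+o(1)\Big),\qquad ET_i^2\le\|f\|_\infty^2\,x_i^2y_i\Big(x_i+\frac2v\Big)^2\Big(y_i+\frac1u\Big).$$
The terms with $x_iy_i\le\eta$ have total variance at most $C_R\eta+o(1)$. There are boundedly many other terms, and each is within $o_P(1)$ of its mean. Letting $\eta\to0$ gives (H2) for $\mu^-$. The case of $\mu^+$ is symmetric.

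Now fix a bounded Lipschitz function $f$ of lists, and set $\Phi_n(k)=Ef(\mathcal C(H(k))/h)$. Theorem 1, applied conditionally on the degrees, gives $\Phi_n(m^-\wedge m^+)\to Ef(\mathcal C(\mathbf p))$ in probability. For fixed $K$ and $k\le\ell+K\sqrt\ell$,
$$P(m^-\wedge m^+=k)\ge P(m^-\ge k)\,P(m^+=k)\ge c_K\,P(\mathrm{Poi}(\ell)=k).$$
So $\Phi_n(\mathrm{Poi}(\ell))$ has the same limit, and the multigraph converges.

The limit has finitely many complex components, all with positive edge lengths. A self-loop or parallel arc in a complex component would be an edge of length $1/h$, so with high probability there is none. Passing to $G_n$ then removes only components that are single self-loops. Their expected number is at most $\sum_ix_iy_i/h=O(1)$, so they do not affect the limit. ∎

## 7. Power laws

### Proof of Corollary 3

Take
$$u=n^{\theta/(\alpha_+-1)},\qquad v=n^{\theta/(\alpha_--1)},\qquad x_i=A_i/v,\qquad y_i=B_i/u.$$
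By (1), $uv=n^{1-\theta}$. We first work without conditioning.

Consider the $y$-marginal of $E\mu_n^+$ for weights. If $\alpha_+=2$, its integral against a bounded continuous $f$ is $E[AB(B\wedge u)f(B/u)]$, which tends to $\sigma_+^2f(0)$. If $\alpha_+<2$, then
$$nE[x_1;y_1>y]=u^{\alpha_+}E[A;B>uy]\to c_+y^{-\alpha_+},$$
and the left side is at most $Cy^{-\alpha_+}$ for all $y>0$. So the marginal converges weakly to $y(y\wedge1)\pi_+(dy)$.

For degrees, $B\wedge u$ becomes $(B-1)\wedge u$ in the first case. In the second case the mass changes by at most $\rho n^\theta/u\to0$.

Since $(q-1)(1-\theta)=\theta$, condition (3) gives, for each $\eta>0$,
$$nE[x_1y_1;x_1y_1>\eta]\le\eta^{1-q}E\big[(AB)^q;AB>\eta n^{1-\theta}\big]\to0.\tag{8}$$
After discarding the terms with $x_iy_i>\eta$, the integral of a bounded function against $\mu_n^+$ has variance $O(\eta)$. So the $y$-marginal of $\mu_n^+$ converges in probability. Symmetrically, so does the $x$-marginal of $\mu_n^-$.

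Fix $\eta,\eta'\in(0,1)$. By (8), the $\mu_n^+$-mass of $\{x>\eta,\ y>\eta'\}$ tends to zero. On $\{x>\eta,\ y\le\eta'\}$ we have $\mu_n^+\le(2\eta'/\eta)\mu_n^-$ for large $n$. Letting $\eta'\to0$ shows that $\mu_n^+$ concentrates on $\{x=0\}$. Symmetrically, $\mu_n^-$ concentrates on $\{y=0\}$. This proves (H2) in probability, with no hubs. Condition (H3) is immediate.

The Marcinkiewicz–Zygmund law says that a sum of $n$ centred i.i.d. variables with finite $q$-th moment, $1<q<2$, is $o(n^{1/q})$ almost surely. Hence
$$\sum_ix_iy_i=\rho n^\theta+o(1).$$

In (a), $h=\rho n^\theta/(1+\beta n^{-\theta})$. So $\lambda=\rho\beta$, and Theorem 2 applies.

In (b), the same law gives $h=\sum_iB_i/(uv)=\rho n^\theta+o(1)$, so $\lambda=0$. It remains to impose the conditioning.

Let $\Delta_k=\sum_{i\le k}(A_i-B_i)$, which has mean zero, and let $c_k$ be its regularly varying norming sequence. Gnedenko's local limit theorem [19, Theorem 4.2.1] gives $\sup_jP(\Delta_k=j)\le C/c_k$. It also gives $P(\Delta_n=0)\ge c/c_n$ along large admissible $n$, because a stable density of index greater than one is positive at zero.

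So each half of the conditioned sample has a uniformly bounded density with respect to its unconditioned law. All the limits above are limits in probability of sums to constants, and they hold for each half separately. They therefore survive the conditioning.

The same argument gives (2) in probability when $E[A^2+B^2]<\infty$. Theorem 1 now applies. ∎

### Proof of Corollary 4

In the first range $\alpha_\pm=2$. In the second range $\alpha_-=2$ and $\alpha_+=\tau-\kappa$. There, condition (3) reads $(1+\kappa)(2\alpha_+-1)<\tau\alpha_+$, which simplifies to $\tau>1+2\kappa$. Both cases follow from Corollary 3(a).

In the third range, $\rho=1/\theta$ and $\theta<1/3$. Realise the ranked service times as $S_i=(\Gamma_{n+1}/\Gamma_i)^{1/\tau}$. The model is then that of Theorem 2 with
$$x_i=\Gamma_i^{-\kappa/\tau},\qquad y_i=\Gamma_i^{-1/\tau},\qquad h=\frac{n}{\theta(1+\beta n^{-\theta})\Gamma_{n+1}^{1-\theta}}.$$

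Almost surely $\Gamma_i=i+O(i^{3/5})$. Since $\theta<2/5$, it follows that $h=(n^\theta-\beta)/\theta+o(1)$, and that the limit
$$\lambda=\frac\beta\theta+\lim_{n\to\infty}\Big(\sum_{i\le n}\Gamma_i^{\theta-1}-\frac{n^\theta}\theta\Big)$$
exists.

Because $1+\kappa<\tau<1+2\kappa\le2+\kappa$, we have $\sum_ix_iy_i=\infty$ and $\sum_i(x_i^2y_i+x_iy_i^2)<\infty$. So (H2) and (H3) hold with $\sigma_\pm=0$, $\pi_\pm=0$ and hubs $(x_j,y_j)$. Theorem 2, applied conditionally on $(\Gamma_j)$, gives the limit $\theta^{-1}\mathcal C(\mathbf p)$. ∎
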